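\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\textsc{The Hahn--Banach theorem for polynomials characterizes Hilbert spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Banach space is isomorphic to a Hilbert space as soon as, for a single $m\geq4$, every continuous scalar-valued $m$-homogeneous polynomial on every closed subspace extends to the whole space. This solves, in a stronger form, a problem recorded in \cite{Sofi}. For $m=3$ we show that the space must be a weak Hilbert space.
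\end{abstract}

\section*{Introduction}

The search for Hahn--Banach theorems for polynomials and multilinear forms on Banach spaces goes back to Aron and Berner \cite{AB}. No such theorem holds in general, and the subject has grown in several directions: polynomials that extend to every superspace (Kirwan and Ryan \cite{KR}, Carando and Zalduendo \cite{CZ}), homological criteria (Castillo et al \cite{CGJ}), connections with summability (Jarchow et al \cite{Jar}), and the geometry of the spaces in which extension is possible from all subspaces (Fern\'andez-Unzueta and Prieto \cite{FP}, Castillo et al \cite{CDG}). This paper belongs to the last direction.

Let us say that a Banach space $X$ has {\it property $(E_m)$} if every continuous scalar-valued $m$-homogeneous polynomial on a closed subspace of $X$ is the restriction of such a polynomial on $X$. Hilbert spaces have $(E_m)$ for every $m$, since their subspaces are complemented. The following facts are known: (i) by Maurey's theorem \cite{Mau}, spaces of type 2 have $(E_2)$; (ii) if bilinear forms extend from all subspaces of $X$, then $X$ has weak type 2 and type $p$ for every $p<2$ \cite{CDG}; (iii) under $(E_m)$ the extensions can be chosen with uniformly bounded norms \cite{FP}; (iv) if for each subspace the extensions can be chosen to depend {\it linearly} and continuously on the polynomial, then $X$ is isomorphic to a Hilbert space \cite{FP,CDG}.

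Whether linearity can be dropped from (iv) is recorded as unknown in Sofi \cite[Section 1]{Sofi}:

\medskip

\noindent\textbf{Problem 1.} If $X$ has $(E_m)$ for every $m$, must $X$ be isomorphic to a Hilbert space?

\medskip

By (i), degree 2 alone does not suffice. It is still natural to ask for more:

\medskip

\noindent\textbf{Problem 2.} Is there a single $m$ such that every space with $(E_m)$ is isomorphic to a Hilbert space?

\medskip

Our approach comes from the construction of non-dominated polynomials by Botelho, Pellegrino and Rueda \cite{BPR}, which builds on \cite[Lemma 5.4]{Jar}. They regard $\ell_\infty^n$ as the diagonal of the space of bilinear forms on $\ell_2^n$, use Dvoretzky's theorem to supply two Euclidean variables, and symmetrize. In this way an operator into $\ell_\infty^n$ becomes a scalar polynomial on an arbitrary infinite dimensional space. We show that with one more Euclidean variable {\it every} finite dimensional space can play the role of the diagonal (Theorem \ref{universal}). Extending a polynomial of degree 4 then yields a projection onto any given finite dimensional subspace.

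In Section \ref{solution} we answer Problem 2, and hence Problem 1, affirmatively: every $m\geq4$ works. In Section \ref{cubic} we prove that $(E_3)$ forces $X$ to be a weak Hilbert space. We do not know whether it forces $X$ to be isomorphic to a Hilbert space.

\section{Notation}

All spaces are over $\K=\mathbb{R}$ or $\mathbb{C}$, subspaces are closed, and $B_X$ is the closed unit ball of $X$. We write $\cP(^mX)$ and $\cL(^mX)$ for the continuous scalar-valued $m$-homogeneous polynomials and $m$-linear forms on $X$, and $\cL(H_1,H_2,H_3)$ for the trilinear forms on $H_1\times H_2\times H_3$, all with the sup norm. The symmetric $m$-linear form associated to $P\in\cP(^mX)$ has norm at most $\frac{m^m}{m!}\|P\|$.

Tensor products of Hilbert spaces carry the Hilbert norm. If $a=\sum_i e_i\otimes a_i\in\ell_2^n\otimes H$ and $u\in\mathbb{R}^n$, we put $a[u]=\sum_iu(i)a_i\in H$. Thus $\sum_i\|a[u_i]\|^2=\|a\|^2$ for every real orthonormal basis $(u_i)$. Unless otherwise stated, matrices carry the operator norm.

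For a finite dimensional space $E\neq\{0\}$, let $\tau(E)$ be the infimum of $\|J\|\|Q\|$ over all finite dimensional Hilbert spaces $H_1,H_2,H_3$ and all operators
$$E\stackrel{J}{\longrightarrow}\cL(H_1,H_2,H_3)\stackrel{Q}{\longrightarrow}E\quad\text{with }QJ=id_E.$$
Enlarging the $H_i$, we may always take $H_1=H_2=H_3=\ell_2^N$. The diagonal maps $Jx(a,b,c)=\sum_ix_ia_ib_ic_i$ and $QT=(T(e_i,e_i,e_i))_i$ show that $\tau(\ell_\infty^n)=1$.

The letter $\Gamma$ always denotes a group $\{-1,1\}^k$. For a set $\Lambda$ of characters of $\Gamma$, $C_\Lambda$ is their linear span, with the sup norm. The standard probabilistic facts used below (concentration on the sphere, Bernstein's inequality, net arguments) can be found in \cite{Ver}.

\section{Finite dimensional spaces as diagonals}\label{diagonals}

The diagonal $\ell_\infty^n$ by itself says nothing about our problems, because operators into $\ell_\infty^n$ always extend. We need to reach its subspaces. Two Euclidean variables are not enough for this: the trace class has cotype 2 \cite{TJ}, so the spaces $\ell_1^n$ are not uniformly complemented in the spaces $\cL(^2\ell_2^N)$. With three variables we shall first reach every $C_\Lambda$, by removing one character at a time at no cost, and then every finite dimensional space.

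We begin with two estimates. The first is well known.

\begin{lemma}\label{random}
{\rm (a)} For every $\eps>0$ there is $\delta>0$ such that, for all large $n$, there is a real orthogonal $n\times n$ matrix whose submatrices with at most $\delta n$ rows and at most $\delta n$ columns have norm at most $\eps$.\\
{\rm (b)} Given $\Gamma$ and a power $d$ of $2$, there are a finite set $\Omega$ and, for each $\omega\in\Omega$, real orthonormal bases $(v^\omega_p)$, $(w^\omega_q)$ of $\ell_2^d$ and elements $g^\omega_{pq}\in\Gamma$ with the following property. For every character $\gamma\neq1$ and every $c\in\ell_2^d\otimes\ell_2^d$, the matrices $M^\omega_\gamma(c)=\big(\gamma(g^\omega_{pq})\,c[v^\omega_p\otimes w^\omega_q]\big)_{p,q}$ satisfy
$$\frac1{|\Omega|}\sum_{\omega\in\Omega}\|M^\omega_\gamma(c)\|^4\leq\frac6d\,\|c\|^4.$$
\end{lemma}

\begin{proof}
(a) Let $O$ be Haar distributed. For real unit vectors $x,y$, the probability that $|\langle Ox,y\rangle|>\eps/2$ is at most $2e^{-n\eps^2/8}$. Take a $\frac14$-net with at most $9^s$ points in the sphere of each coordinate subspace of dimension $s=\lfloor\delta n\rfloor$. The probability that $O$ fails is then at most $2(9e/\delta)^{2\delta n}e^{-n\eps^2/8}$, which is less than 1 for small $\delta$ and large $n$.

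(b) Let $(h_{ps})$ be an orthogonal matrix with entries $\pm d^{-1/2}$. Let $\omega$ consist of independent uniform choices of $\sigma,\sigma'\in\{-1,1\}^d$ and of the $g_{pq}\in\Gamma$, and put $v_p=(\sigma_sh_{ps})_s$, $w_q=(\sigma'_sh_{qs})_s$. For $M=M^\omega_\gamma(c)$,
$$\|M\|^4\leq\tr (MM^*)^2=\sum_{p,p',q,q'}M_{pq}\overline{M_{p'q}}M_{p'q'}\overline{M_{pq'}}.$$
The $\gamma(g_{pq})$ are independent random signs, so averaging over them leaves only terms with $p=p'$ or $q=q'$. The result is at most the sum of the fourth powers of the Euclidean norms of all rows and columns of $M$. If $c=\sum_se_s\otimes c_s$, the $p$-th row has norm $\|\sum_s\sigma_sh_{ps}c_s\|$, whose fourth moment is at most $3(\sum_sh_{ps}^2\|c_s\|^2)^2=3\|c\|^4/d^2$. The same holds for columns.
\end{proof}

The next proposition is the main step. We replace the tensors $e_i\otimes e_i\otimes e_i$, which span the diagonal, by elementary tensors whose sum is zero, but which still behave like a diagonal against coefficients of mean zero.

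\begin{proposition}\label{removal}
Let $\pi$ be a representation of $\Gamma$ by linear isometries of a finite dimensional space $Y$. If $Y_0=\{y\in Y:\sum_{g\in\Gamma}\pi(g)y=0\}$ is nonzero, then $\tau(Y_0)\leq\tau(Y)$.
\end{proposition}

\begin{proof}
Take $J\colon Y\to\cL(^3\ell_2^N)$ and $Q\colon\cL(^3\ell_2^N)\to Y$ with $QJ=id_Y$ and $\|J\|=1$. Fix $\eps>0$ with $2\eps\|Q\|<1$, and let $\delta$ be given by Lemma \ref{random}(a). Choose a power $d$ of 2 such that
\begin{equation}\label{d}
6\,(|\Gamma|N^3)^4\leq\delta\eps^4d,
\end{equation}
and let $\Omega$ be given by Lemma \ref{random}(b). Finally, let $n\geq1/\delta$ be a large multiple of $|\Omega|$, and let $O$ be the matrix from Lemma \ref{random}(a).

Let $I$ be the disjoint union of two sets $I_+$, $I_-$ of size $n$, and put $s_i=\pm1$ for $i\in I_\pm$. Let $(u_i)_{i\in I_+}$ be the unit vector basis of $\ell_2^n$ and let $(u_i)_{i\in I_-}$ be the rows of $O$. Choose $\omega(i)\in\Omega$ so that each element of $\Omega$ occurs $n/|\Omega|$ times in each of $I_+$ and $I_-$, and write $v^i_p,w^i_q,g^i_{pq}$ for the objects attached to $\omega(i)$. For each of the $2nd^2$ triples $j=(i,p,q)$, put $g_j=g^i_{pq}$ and consider the real unit vectors
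$$\alpha_j=u_i\otimes v^i_p,\qquad\beta_j=s_i\,u_i\otimes w^i_q,\qquad\kappa_j=v^i_p\otimes w^i_q.$$
Up to the order of the factors, $\sum_j\alpha_j\otimes\beta_j\otimes\kappa_j$ equals
$$\sum_{i\in I}s_i\,(u_i\otimes u_i)\otimes\Big(\sum_pv^i_p\otimes v^i_p\Big)\otimes\Big(\sum_qw^i_q\otimes w^i_q\Big).$$
The tensor $\sum_pv_p\otimes v_p$ is the same for all real orthonormal bases $(v_p)$. Hence the last two factors do not depend on $i$, and $\sum_is_iu_i\otimes u_i=0$. Therefore
\begin{equation}\label{zero}
\sum_j\alpha_j\otimes\beta_j\otimes\kappa_j=0.
\end{equation}

Let $H_1=H_2=\ell_2^n\otimes\ell_2^d\otimes\ell_2^N$ and $H_3=\ell_2^d\otimes\ell_2^d\otimes\ell_2^N$. Define contractions $R_j\colon\cL(H_1,H_2,H_3)\to\cL(^3\ell_2^N)$ by
$$R_jT(h_1,h_2,h_3)=T(\alpha_j\otimes h_1,\beta_j\otimes h_2,\kappa_j\otimes h_3).$$
For $y\in Y_0$ and $T\in\cL(H_1,H_2,H_3)$, set
\begin{align*}
J'y(a,b,c)&=\sum_jJ(\pi(g_j)y)\big(a[\alpha_j],b[\beta_j],c[\kappa_j]\big),\\
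Q'T&=\frac1{2nd^2}\sum_j\pi(g_j)QR_jT.
\end{align*}
Clearly $\|Q'\|\leq\|Q\|$. By (\ref{zero}) we have $\sum_jR_j=0$. Since $\sum_g\pi(g)\pi(g_j)=\sum_g\pi(g)$ for every $j$, it follows that $Q'$ takes its values in $Y_0$.

Let us estimate $\|J'\|$. Fix $y\in B_{Y_0}$ and $c\in B_{H_3}$. For $i\in I$ define a bilinear form on $\ell_2^d\otimes\ell_2^N$ by
$$B_i(\xi,\eta)=\sum_{p,q}J(\pi(g^i_{pq})y)\big(\xi[v^i_p],\eta[w^i_q],c[v^i_p\otimes w^i_q]\big),$$
so that
\begin{equation}\label{B}
J'y(a,b,c)=\sum_{i\in I}s_iB_i(a[u_i],b[u_i]).
\end{equation}
By the Cauchy--Schwarz inequality, $\|B_i\|\leq1$. We claim that most $B_i$ are much smaller. Put $y_\gamma=|\Gamma|^{-1}\sum_g\gamma(g)\pi(g)y$. Then $\|y_\gamma\|\leq1$ and, because $y\in Y_0$,
$$\pi(g)y=\sum_{\gamma\neq1}\gamma(g)y_\gamma.$$
Write $c=\sum_{r=1}^Nc^{(r)}\otimes e_r$ and expand $\xi$ and $\eta$ in the same way. The coefficients of $Jy_\gamma$ in the basis $(e_r)$ have modulus at most 1, so
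$$\|B_i\|\leq N^2\sum_{\gamma\neq1}\sum_{r=1}^N\|M^{\omega(i)}_\gamma(c^{(r)})\|.$$
Lemma \ref{random}(b), Minkowski's inequality and (\ref{d}) give
$$\frac1n\sum_{i\in I_\pm}\|B_i\|^4\leq\frac{6\,(|\Gamma|N^3)^4}d\leq\delta\eps^4.$$
Hence the set $L=\{i\in I:\|B_i\|>\eps\}$ meets each of $I_+$, $I_-$ in at most $\delta n$ points. By the choice of $O$, the Gram matrix of $(u_i)_{i\in L}$ has norm at most $1+\eps$. Thus
$$\sum_{i\in L}\|a[u_i]\|^2\leq(1+\eps)\|a\|^2,\qquad\sum_{i\in I}\|a[u_i]\|^2=2\|a\|^2,$$
and likewise for $b$. Splitting (\ref{B}) into the sums over $L$ and $I\setminus L$, we obtain $\|J'\|\leq1+3\eps$.

It remains to compare $Q'J'$ with the identity. Fix $j=(i,p,q)$ and unit vectors $h_1,h_2,h_3\in\ell_2^N$, and apply the above with $a=\alpha_j\otimes h_1$, $b=\beta_j\otimes h_2$, $c=\kappa_j\otimes h_3$. Suppose that $i\in I_+$; the other case is symmetric. The only index of $I_+$ that contributes to (\ref{B}) is $i$, and it contributes $J(\pi(g_j)y)(h_1,h_2,h_3)$. The contribution of $I_-$ has modulus at most
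$$\sum_{i'\in I_-}\|B_{i'}\|\langle u_i,u_{i'}\rangle^2\leq\eps+\sum_{i'\in L\cap I_-}\langle u_i,u_{i'}\rangle^2\leq\eps+\eps^2\leq2\eps,$$
again by the choice of $O$. So $\|R_jJ'y-J\pi(g_j)y\|\leq2\eps$ for every $j$. As $\pi(g_j)QJ\pi(g_j)y=y$, we get $\|Q'J'-id_{Y_0}\|\leq2\eps\|Q\|<1$. Replacing $Q'$ by $(Q'J')^{-1}Q'$ yields
$$\tau(Y_0)\leq\frac{(1+3\eps)\|Q\|}{1-2\eps\|Q\|}.$$
Let $\eps\to0$ and take the infimum over $J$ and $Q$.
\end{proof}

To pass from $C_\Lambda$ to arbitrary spaces we encode a vector by a probability measure. The characters in $\Lambda$ will be able to check that the vector lies in the unit ball, while revealing only affine functions of it. This idea is borrowed from zero-knowledge proofs (see Kilian et al \cite{KPT}). Ideas from coding theory were applied earlier to tensor products of Banach spaces by Bri\"et et al \cite{BNR}.

\begin{proposition}\label{encoding}
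For every finite dimensional space $E\neq\{0\}$ and every $\eps>0$ there are $\Gamma$, $\Lambda$ and operators $A\colon E\to C_\Lambda$, $B\colon C_\Lambda\to E$ such that $BA=id_E$, $\|A\|\leq1+2\eps$ and $\|B\|\leq1+\eps$.
\end{proposition}

\begin{proof}
Let $F=E^*$, and identify $F$, as a real vector space, with $\mathbb{R}^n$ in such a way that $B_F\subseteq[-1,1]^n$. Choose an integer $M$ so large that the convex hull of the finite symmetric set $S=B_F\cap M^{-1}\mathbb{Z}^n$ contains $(1+\eps)^{-1}B_F$. For $t\in D=\{-1,1\}^{n\times2M}$, let $\Delta(t)\in F$ have coordinates $\frac1{2M}\sum_lt_{il}$. For $s\in S$, let $\nu_s$ be the uniform probability on the nonempty set $\Delta^{-1}(s)$. By symmetry, $\int t_{il}\,d\nu_s=s_i$.

Put $G=\{-1,1\}\times D$. For $x\in S$, let $\mu_x$ be the law of the following random point $(u,t)\in G$: choose $s\in S$ uniformly, choose $t$ according to $\nu_s$, and let $u=1$ if $s=x$ and $u=-1$ otherwise. The two marginals of $\mu_x$ do not depend on $x$. Call a character of $G$ {\it pure} if it depends only on $u$ or only on $t$, and let $\mathcal{C}$ be the set of pure characters. Then
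\begin{equation}\label{leak}
m_\chi:=\int\chi\,d\mu_x\ \text{ is independent of $x$ for }\chi\in\mathcal{C},\qquad\int u\,t_{il}\,d\mu_x=\frac{2x_i}{|S|}.
\end{equation}
Define $f\colon G\to F$ and $\psi\colon G\times G\to\mathbb{R}$ by
$$f(u,t)=\frac{|S|}2(1+u)\Delta(t),\qquad\psi(\xi,\xi')=1-\frac1{4|\mathcal{C}|}\sum_{\chi\in\mathcal{C}}(\chi(\xi)-m_\chi)(\chi(\xi')-m_\chi).$$
Note that $\int f\,d\mu_x=x$. For a probability $\rho$ on $G$, the number
$$\Psi(\rho)=\int\psi\,d\rho^{\otimes2}=1-\frac1{4|\mathcal{C}|}\sum_{\chi\in\mathcal{C}}\Big(\int\chi\,d\rho-m_\chi\Big)^2$$
lies in $[0,1]$, and it equals 1 exactly when $\rho$ has the same two marginals as the $\mu_x$. In that case $\Delta(t)\in B_F$ almost surely and $u=1$ with probability $1/|S|$, so $\|\int f\,d\rho\|\leq1$. Consequently $\Psi$ is bounded away from 1 on the compact set where $\|\int f\,d\rho\|\geq1+\eps$. Hence there is $r\in\mathbb{N}$ such that
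$$\Phi(\rho):=\Psi(\rho)^r\int f\,d\rho\quad\text{satisfies}\quad\|\Phi(\rho)\|\leq1+\eps\ \text{ for every probability }\rho.$$
Moreover $\Phi(\mu_x)=x$, and $\Phi(\rho)=\int\varphi\,d\rho^{\otimes(2r+1)}$, where
$$\varphi(\xi_0,\ldots,\xi_{2r})=f(\xi_0)\prod_{l=1}^r\psi(\xi_{2l-1},\xi_{2l}).$$

Let $\Gamma=G^L$. For $\xi=(\xi_1,\ldots,\xi_L)\in\Gamma$, let $U(\xi)\in F$ be the average of $\varphi(\xi_{l_0},\ldots,\xi_{l_{2r}})$ over all tuples of distinct indices. The average over all tuples is the value of $\Phi$ at $\frac1L\sum_l\delta_{\xi_l}$, and the proportion of tuples with a repetition tends to 0 as $L\to\infty$. So, for $L$ large,
\begin{equation}\label{U}
\|U(\xi)\|\leq1+2\eps\quad(\xi\in\Gamma),\qquad\int U\,d\mu_x^{\otimes L}=\Phi(\mu_x)=x\quad(x\in S).
\end{equation}
Let $\Lambda$ consist of the characters $\chi_1\otimes\cdots\otimes\chi_L$ of $\Gamma$ in which all factors are pure, except possibly for one factor of the form $ut_{il}$. By the definitions of $f$ and $\psi$, the function $U$ is a combination of characters of $\Lambda$ with coefficients in $F$. Hence $Ay=\langle U(\cdot),y\rangle$ defines an operator $A\colon E\to C_\Lambda$ of norm at most $1+2\eps$.

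Let $h\in C_\Lambda$. By (\ref{leak}), the function $x\mapsto\int h\,d\mu_x^{\otimes L}$ on $S$ is the restriction of a real-affine function $\ell_h\colon F\to\K$. It is unique and depends linearly on $h$, and $|\ell_h|\leq\|h\|$ on the convex hull of $S$. Put $Bh(x)=\int\overline{\theta}\,\ell_h(\theta x)\,d\theta$, where $d\theta$ is the Haar probability on the unimodular scalars. Then $Bh$ is $\K$-linear, so $Bh\in F^*=E$, and $\|Bh\|\leq(1+\eps)\|h\|$. By (\ref{U}) we have $\ell_{Ay}=y$, whence $BAy=y$.
\end{proof}

\begin{theorem}\label{universal}
For every finite dimensional space $E$ and every $\eps>0$ there are $N$ and operators $J\colon E\to\cL(^3\ell_2^N)$, $Q\colon\cL(^3\ell_2^N)\to E$ with $QJ=id_E$ and $\|J\|\|Q\|\leq1+\eps$.
\end{theorem}

\begin{proof}
We have to show that $\tau(E)=1$. By Proposition \ref{encoding} it suffices to treat $E=C_\Lambda$. If $\Lambda$ contains all characters, then $C_\Lambda=\ell_\infty^{|\Gamma|}$ and $\tau(C_\Lambda)=1$. For any $\Lambda$ and any $\gamma_0\in\Lambda$, the formula $(\pi(g)h)(g')=\gamma_0(g)h(gg')$ defines an isometric representation of $\Gamma$ on $Y=C_\Lambda$, for which $Y_0=C_{\Lambda\setminus\{\gamma_0\}}$. So Proposition \ref{removal} allows us to remove the unwanted characters one by one.
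\end{proof}

\section{The solution of Problem 2}\label{solution}

We shall use three known results.

\begin{lemma}\label{known}
Let $X$ be an infinite dimensional Banach space.\\
{\rm (a)} For every finite dimensional $F\subseteq X$ and every $n$ there is an operator $\iota\colon\ell_2^n\to X$ with $\|\iota\|\leq2$ such that
$$\|x\|\leq2\|x+\iota z\|\quad\text{and}\quad\|z\|\leq3\|x+\iota z\|\qquad(x\in F,\ z\in\ell_2^n).$$
{\rm (b) (\cite{LT}, \cite[Theorem 12.4.2]{AK})} If there is $\lambda$ such that every finite dimensional subspace of $X$ is the range of a projection of norm at most $\lambda$, then $X$ is isomorphic to a Hilbert space.\\
{\rm (c) (\cite{FP})} If $X$ has $(E_m)$, there are a finite codimensional subspace $X_0$ and a constant $C$ such that, for every finite dimensional $F\subseteq X_0$, every $P\in\cP(^mF)$ has an extension in $\cP(^mX)$ of norm at most $C\|P\|$.
\end{lemma}

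\begin{proof}
We recall the short arguments for (a) and (c).

(a) There is a finite codimensional subspace $X'$ with $\|x\|\leq2\|x+x'\|$ for $x\in F$, $x'\in X'$. By Dvoretzky's theorem, there is $\iota\colon\ell_2^n\to X'$ with $\|z\|\leq\|\iota z\|\leq2\|z\|$.

(c) Otherwise we can choose inductively finite codimensional subspaces $X_1\supseteq X_2\supseteq\cdots$, finite dimensional $F_k\subseteq X_k$, and norm one polynomials $P_k\in\cP(^mF_k)$ with no extension of norm at most $4^k$, in such a way that $\|x\|\leq2\|x+x'\|$ for $x\in F_1+\cdots+F_k$ and $x'\in X_{k+1}$. The $F_k$ form a Schauder decomposition of their closed span, with coordinate projections $\pi_k$ of norm at most 4. If $\widetilde P$ extends $\sum_k2^{-k}P_k\circ\pi_k$, then $2^k\widetilde P$ extends $P_k$. So $\|\widetilde P\|\geq2^k$ for every $k$, which is absurd.
\end{proof}

The following lemma is where the device of \cite{BPR} enters. Placing the variables in complementary subspaces removes the cross terms produced by symmetrization.

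\begin{lemma}\label{transfer}
Let $X$ be infinite dimensional with $(E_m)$, and let $X_0$ be as in Lemma {\rm\ref{known}(c)}. There is a constant $C'$ such that, for every finite dimensional $F\subseteq X_0$, every $N$ and every $1\leq k\leq m-1$, each operator $u\colon F\to\cL(^k\ell_2^N)$ has an extension to $X$ of norm at most $C'\|u\|$.
\end{lemma}

\begin{proof}
We may assume $k=m-1$, since $\cL(^k\ell_2^N)$ is isometric to a 1-complemented subspace of $\cL(^{m-1}\ell_2^N)$. Apply Lemma \ref{known}(a) in $X_0$ with $n=kN$, and let $\iota_1,\ldots,\iota_k$ be the restrictions of $\iota$ to $k$ mutually orthogonal copies of $\ell_2^N$. The formula
$$P(x+\iota_1z_1+\cdots+\iota_kz_k)=u(x)(z_1,\ldots,z_k)$$
defines an $m$-homogeneous polynomial on $F\oplus\iota(\ell_2^n)$, of norm at most $2\cdot3^k\|u\|$. Extend it to $X$ with norm at most $C\|P\|$, let $A$ be the associated symmetric $m$-linear form, and put
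$$\widetilde u(x)(z_1,\ldots,z_k)=m!\,A(x,\iota_1z_1,\ldots,\iota_kz_k)\qquad(x\in X).$$
Then $\|\widetilde u\|\leq2\cdot6^km^mC\|u\|$. For $x\in F$, the right-hand side is the coefficient of $t_0t_1\cdots t_k$ in
$$P(t_0x+t_1\iota_1z_1+\cdots+t_k\iota_kz_k)=t_0t_1\cdots t_k\,u(x)(z_1,\ldots,z_k),$$
so $\widetilde u$ extends $u$.
\end{proof}

\begin{theorem}\label{main}
Let $m\geq4$. A real or complex Banach space has $(E_m)$ if and only if it is isomorphic to a Hilbert space.
\end{theorem}

\begin{proof}
Only one implication needs proof. Let $X$ be infinite dimensional with $(E_m)$, and take $X_0$ and $C'$ from Lemma \ref{transfer}. Given a finite dimensional $F\subseteq X_0$, Theorem \ref{universal} provides $J\colon F\to\cL(^3\ell_2^N)$ and $Q\colon\cL(^3\ell_2^N)\to F$ with $QJ=id_F$ and $\|J\|\|Q\|\leq2$. Since $3\leq m-1$, the operator $J$ has an extension $\widetilde J$ to $X$ with $\|\widetilde J\|\leq C'\|J\|$. Then $Q\widetilde J$ is a projection onto $F$ of norm at most $2C'$. By Lemma \ref{known}(b), $X_0$ is isomorphic to a Hilbert space, and so is $X$.
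\end{proof}

The multilinear, holomorphic and smooth versions of Problem 1 are settled at the same time.

\begin{corollary}
If $X$ is not isomorphic to a Hilbert space and $m\geq4$, there are a subspace $Y$ and $P\in\cP(^mY)$ such that:\\
{\rm (a)} the symmetric $m$-linear form associated to $P$ has no extension in $\cL(^mX)$;\\
{\rm (b)} no holomorphic function (if $\K=\mathbb{C}$) and no function of class $C^m$ (if $\K=\mathbb{R}$) on a neighborhood of $0$ in $X$ coincides with $P$ on a neighborhood of $0$ in $Y$.
\end{corollary}

\begin{proof}
Take $P$ with no extension in $\cP(^mX)$. The restriction to the diagonal of a form as in (a) would be such an extension. So would the $m$-homogeneous Taylor term at 0 of a function as in (b).
\end{proof}

\section{The cubic case}\label{cubic}

For $m=3$ only two Euclidean variables are available, and we obtain a weaker conclusion. For $T\colon\ell_2^n\to X$, let $a_k(T)$ be the infimum of the norms of the restrictions of $T$ to subspaces of codimension less than $k$, and let $\ell(T)=(\mathbb{E}\|Tg\|^2)^{1/2}$, with $g$ a standard Gaussian vector. The space $X$ has {\it weak cotype} 2 if $\sup_k\sqrt k\,a_k(T)\leq C\ell(T)$ for some $C$ and all such $T$. It is a {\it weak Hilbert space} if it also has weak type 2 (see \cite{Pis}). About weak type 2 we only need the following consequence of Milman and Pisier \cite[Theorem 10]{MP}: it holds whenever operators from finite dimensional subspaces of $X$ into the spaces $\ell_2^n$ extend to $X$ with a uniform constant.

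The diagonal is now replaced by a matrix version of Voiculescu's inequality for free sums \cite{Voi}.

\begin{lemma}\label{free}
There is an absolute constant $K$ with the following property. For every $k$, every rational $\theta\in(0,1)$ and every $\eta>0$ there are $M$ and real $M\times M$ matrices $W_1,\ldots,W_k$, of trace class norm at most $\theta M$, such that
$$\Big\|\sum_jc_jW_j\Big\|\leq K\max\{\|c\|_\infty,\sqrt\theta\,\|c\|_2\},\qquad\Big|\frac1M\tr(W_jW_l^t)-\theta\delta_{jl}\Big|\leq\eta\theta$$
for all $c\in\K^k$ and all $j,l$.
\end{lemma}

\begin{proof}
Take $M$ large with $\theta M$ an integer, and let $W_j=\frac1M\sum_{s=1}^{\theta M}a_{js}b_{js}^t$, where the $a_{js},b_{js}$ are independent uniform vectors in $\{-1,1\}^M$. The trace class bound is clear. The variable $\tr(W_jW_l^t)$ has mean $\theta M\delta_{jl}$ and variance at most 2, so the second inequality holds with probability tending to 1.

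Fix a real $c$ with $\max\{\|c\|_\infty,\sqrt\theta\|c\|_2\}\leq1$ and real unit vectors $x,y$. Then $\langle\sum_jc_jW_jy,x\rangle=\frac1M\sum_{j,s}c_j\langle a_{js},x\rangle\langle b_{js},y\rangle$ is a sum of independent centered variables with subexponential norms $O(|c_j|/M)$. By Bernstein's inequality, its modulus exceeds $t\geq1$ with probability at most $2e^{-\kappa Mt}$, where $\kappa>0$ is absolute. Let $x,y$ run over $\frac14$-nets with at most $9^M$ points, and $c$ over a $\frac12$-net with at most $5^k$ points. For a large absolute $t$, the first inequality follows for real $c$, with $K=4t$ and with probability tending to 1. Complex $c$ cost a factor 2.
\end{proof}

The next proof applies the extension property on a graph in $X\oplus\ell_2^k$, as do Lindenstrauss and Tzafriri \cite{LT} and Casazza and Nielsen \cite{CN}.

\begin{theorem}
Every Banach space with $(E_3)$ is a weak Hilbert space. In particular, for $2<p<\infty$ the spaces $\ell_p$ and $L_p[0,1]$ have $(E_2)$ but not $(E_3)$.
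\end{theorem}

\begin{proof}
Let $X$ be infinite dimensional and take $X_0$ and $C'$ from Lemma \ref{transfer}. It suffices to prove that $X_0$ is a weak Hilbert space. The case $k=1$ of that lemma shows that $X_0$ has weak type 2. Put $C_1=3KC'$ and fix a rational $\theta\in(0,1)$ with $16C_1\sqrt\theta\leq1$.

Let $T\colon\ell_2^n\to X_0$ be nonzero. Choose $k_0$ maximizing $\sqrt{k_0}\,a_{k_0}(T)$, and set $a=a_{k_0}(T)$ and $k=\lceil k_0/2\rceil$. Then $a_k(T)\leq\sqrt2\,a$, so $\|T|_V\|\leq2a$ for some subspace $V$ of codimension less than $k$. Since $2k-2<k_0$, we can choose successively orthonormal vectors $f_1,\ldots,f_k\in V$ such that $x_l=Tf_l$ has norm at least $a$. Take norm one functionals $\phi_l$ with $\phi_l(x_l)=\|x_l\|$, and put $\Phi x=(\phi_j(x))_{j}\in\ell_2^k$. For each $j$ we have $\sum_l|\phi_j(x_l)|^2\leq4a^2$, whence $\sum_l\|\Phi x_l\|\leq2ka$.

Let $F$ be the span of the $x_l$. Take $\iota\colon\ell_2^k\to X_0$ from Lemma \ref{known}(a), and $W_1,\ldots,W_k$ from Lemma \ref{free} with $\eta=1/(8k)$. Put $w(x)=\sum_j\phi_j(x)W_j$. The operator $x+\sqrt\theta\,\iota\Phi x\mapsto w(x)$, $x\in F$, has norm at most $3K$. Identifying matrices with bilinear forms, Lemma \ref{transfer} extends it to an operator $U$ on $X$ with $\|U\|\leq C_1$. Thus
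$$w(x)=Ux+\sqrt\theta\,U\iota\Phi x\qquad(x\in F).$$
Write $(S,S')=\frac1M\tr(SS'^*)$ and $|S|=(S,S)^{1/2}\leq\|S\|$. Lemma \ref{free} gives
$$\Big|\sum_l(w(x_l),W_l)\Big|\geq\theta ka-2a\eta\theta k^2=\frac34\theta ka,$$
and the trace class bound gives
$$\sum_l\big|(\sqrt\theta\,U\iota\Phi x_l,W_l)\big|\leq2C_1\theta^{3/2}\sum_l\|\Phi x_l\|\leq\frac14\theta ka.$$
On the other hand $|W_l|^2\leq2\theta$ and, for independent standard Gaussians $g_l$,
$$\sum_l|Ux_l|^2=\mathbb{E}\Big|U\sum_lg_lx_l\Big|^2\leq C_1^2\,\ell(T)^2.$$
Therefore
$$\frac12\theta ka\leq\sum_l|(Ux_l,W_l)|\leq C_1\sqrt{2\theta k}\;\ell(T).$$
It follows that $\sqrt{k_0}\,a\leq4C_1\theta^{-1/2}\ell(T)$, so $X_0$ has weak cotype 2. For the last assertion, recall that $\ell_p$ and $L_p[0,1]$, $2<p<\infty$, have type 2 and are not weak Hilbert spaces.
\end{proof}

\end{document}
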